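# Exact whole-time solution of the nonlinear Landau-Zener problem for cold atom association

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the mean-field Landau-Zener problem for the coherent association of cold atoms at every instant of time and for every coupling strength. The molecular amplitude is the endpoint value of the solution of one *linear* integral equation. The kernel of this equation is given in closed form by the overlap of two states of the ordinary linear Landau-Zener problem. The equation has a variational principle, which yields an $N$-term ansatz with no fitted parameters. We prove that the error of this ansatz decreases geometrically with $N$, uniformly on the whole time axis. For strong coupling we give a second ansatz, built from exponentials, whose length need only grow quadratically with the Landau-Zener parameter. The results replace the numerically fitted two-term approximation of Ishkhanyan, Joulakian and Suominen, and they also cover heteronuclear association.

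When a Bose-Einstein condensate is swept through a Feshbach or photoassociation resonance, each new molecule consumes two atoms. This makes the Landau-Zener problem [1] nonlinear [2]. For a constant coupling and a detuning linear in time, the two-mode mean-field equations are

$$i a_1'=\sqrt\lambda\,e^{-it^2}\bar a_1a_2,\qquad i a_2'=\tfrac12\sqrt\lambda\,e^{it^2}a_1^2 . \tag{1}$$

Here $t$ is the dimensionless time, $\lambda>0$ is the Landau-Zener parameter, and $|a_1|^2+2|a_2|^2=1$. The task is to find the molecular probability $p(t)=|a_2|^2$ subject to $p(-\infty)=0$.

Ishkhanyan, Joulakian and Suominen [3] approximated $p(t)$ by a root of a quartic equation plus a rescaled linear Landau-Zener probability. With three fitted constants they observed errors of up to about $10^{-3}$ at finite times and below $10^{-5}$ at $t=+\infty$. The fit was simplified in [4]. Later exact results concern the outcome of the sweep. Itin and Törmä [5] found the slow-sweep coefficient $(\ln2)/\pi$ from the second Painlevé equation. The quantum model was solved for its final probabilities, and its limit for many particles gives the final yield in closed form [6,7]. Connection formulas between $t=-\infty$ and $t=+\infty$ are also available for the fourth Painlevé equation, to which (1) reduces [8,9], and for multivariable versions of the second [10]. We know of no exact expression for $p(t)$ during the crossing, and of no whole-time approximation with a proved error bound. We provide both.

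It costs nothing to allow two atomic species, with amplitudes $b_1,b_2$:

$$ib_1'=\sqrt\lambda\,e^{-it^2}\bar b_2a_2,\qquad ib_2'=\sqrt\lambda\,e^{-it^2}\bar b_1a_2,\qquad ia_2'=\sqrt\lambda\,e^{it^2}b_1b_2 . \tag{2}$$

The conserved populations $\nu_j=|b_j|^2+p$ are taken positive, with $\nu_1+\nu_2=1$. System (1) is the case $b_1=b_2=a_1/\sqrt2$. We put

$$\rho^2=(1-e^{-\pi\lambda\nu_1})(1-e^{-\pi\lambda\nu_2}),\qquad \kappa=\frac{\rho^2}{1-e^{-\pi\lambda}},$$

so that $0<\rho<1$. For system (1), $\kappa=\tanh(\pi\lambda/4)$.

Let $\psi=(\psi_1,\psi_2)$ be the normalized solution of the linear problem with the same $\lambda$,

$$i\psi_1'=\sqrt\lambda\,\psi_2,\qquad i\psi_2'=2t\psi_2+\sqrt\lambda\,\psi_1,\qquad \psi_2(-\infty)=0,$$

and define

$$\mathcal K(s,s')=\kappa\,\frac{\psi_1(s)\bar\psi_1(s')+\psi_2(s)\bar\psi_2(s')-1}{2\pi i\,(s'-s)} . \tag{3}$$

Our main result is the following. *For every $\lambda>0$ and every real $t$, the equation*

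$$\chi_t(s)-\int_{-\infty}^t\mathcal K(s,s')\chi_t(s')\,ds'=\psi_2(s),\qquad s\le t, \tag{4}$$

*has exactly one square-integrable solution, and the iteration series converges to it. The molecular amplitude with $p(-\infty)=0$ exists and is unique up to a constant phase. It is given by*

$$a_2(t)=\sqrt{\frac{\kappa}{\pi\lambda}}\;e^{it^2}\chi_t(t),\qquad p(t)=\frac{\kappa}{\pi\lambda}\,|\chi_t(t)|^2 . \tag{5}$$

From (5) we recover the final probability

$$p_\infty=-\frac{\ln(1-\rho^2)}{\pi\lambda},\qquad\text{that is,}\quad p_\infty=\frac12-\frac{\ln(2-e^{-\pi\lambda/2})}{\pi\lambda}\quad\text{for (1)}. \tag{6}$$

This value is not new: it agrees with the many-particle limit in [7]. We derive it because it enters our second result. *The $N$-term variational approximation $p_N(t)$ constructed below satisfies, for all $\lambda>0$ and $N\ge1$,*

$$\sup_{-\infty<t<\infty}|p(t)-p_N(t)|\le 2\sqrt\lambda\,\tanh^N\!\left(\frac{\pi\lambda p_\infty}{4}\right). \tag{7}$$

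The derivation uses the idea of Ablowitz, Ramani and Segur [11] that a Marchenko equation with a self-similar kernel linearizes a Painlevé equation (see [12] for the fourth one). It also uses the similarity reduction of the nonlinear Schrödinger equation [13], and the Marchenko equation in Pöppe's Hankel-operator form [14]. The particular difficulty here is that the kernel decays only as $1/|t|$. The operator is then not compact, and the nonlinearity still affects the amplitude of the solution at $t\to-\infty$. Meeting the initial condition therefore requires summing the whole iteration series, which we do with an argument of Kac [15].

We begin with some elementary properties of system (2). Introduce

$$q=\sqrt\lambda\,e^{-it^2}a_2,\quad W=\lambda b_1b_2,\quad P=|q|^2=\lambda p,\quad \mu=\frac\lambda2,\quad \Delta=\frac{\lambda(\nu_1-\nu_2)}2 .$$

Then

$$iq'=2tq+W,\qquad iW'=2(\mu-P)q, \tag{8}$$

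$$|W|^2-(\mu-P)^2=-\Delta^2 . \tag{9}$$

The left-hand side of (9) is a first integral of (8). Writing $Z=2\bar qW=h+iP'$, we obtain

$$h'=-2tP',\qquad P''=2th+G(P),\qquad G=2(\mu-P)(\mu-3P)-2\Delta^2 . \tag{10}$$

For $\Delta=0$, elimination of $h$ gives the third-order equation used in [3]. Since $0\le P\le\mu$,

$$|Z|\le2\sqrt P\,(\mu-P)\le\lambda\alpha,\qquad \alpha=\sqrt{2\lambda/27}.$$

To prove uniqueness, suppose that $P(-\infty)=0$, so that $Z(-\infty)=0$, and let $t$ be large and negative. Put $z=h+G/(2t)$, $\epsilon=(dG/dP)/(4t^2)$ and $\mathcal E=z^2+(1-\epsilon)P'^2$. Equations (10) give $\mathcal E'=-zG/t^2-\epsilon'P'^2$. Hence $|\mathcal E'|\le Ct^{-2}\sqrt{\mathcal E}$. As $\mathcal E(-\infty)=0$, it follows that $Z=O(1/t)$, and therefore $P=O(t^{-2})$.

Now let $\delta P,\delta h$ be the differences of two such solutions $P_1,P_2$. Then $\delta G=g\,\delta P$, where $g=6(P_1+P_2)-8\mu$ and $g'=O(1/t)$. The variables $z=\delta h+g\,\delta P/(2t)$ and $r=\delta P+\delta h/(2t)$ obey

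$$\delta P''=2tz,\qquad z'=-2t\Big(1-\frac g{4t^2}\Big)\delta P'+\Big(\frac g{2t}\Big)'\delta P,\qquad r'=-\frac{\delta h}{2t^2}.$$

The quantity $\mathcal E=z^2+(1-g/4t^2)(\delta P')^2+r^2$ is comparable to $\delta P^2+\delta h^2+(\delta P')^2$ and satisfies $|\mathcal E'|\le Ct^{-2}\mathcal E$. It vanishes at $-\infty$, so by Gronwall's inequality it vanishes identically. Thus $P$ and $Z$ are unique, and $(q,W)$ is unique up to a constant phase.

Next, (10) gives $(2tP+h)'=2P$, so

$$\sigma(t):=\int_{-\infty}^tP\,ds=tP+\frac h2,\qquad \Big(\frac\sigma t\Big)'=-\frac h{2t^2}.$$

Therefore $\sigma/t$ and $P$ have a common limit $\lambda p_\infty$ at $+\infty$. With $t_+=\max(t,0)$, we have

$$\sigma\le\frac\lambda2(\alpha+t_+),\qquad |p(t)-p_\infty|\le\frac\alpha t\quad(t>0). \tag{11}$$

We turn to the construction of the solution. Consider the parabolic cylinder integral

$$F(t)=\frac1\pi\int_0^{\infty e^{i\pi/4}}k^{-i\mu}e^{ik^2-2ikt}\,dk . \tag{12}$$

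Integration by parts gives $F''+2itF'+(2i+\lambda)F=0$, which is the equation for $\psi_2$. The standard asymptotics [16] are

$$F=\gamma|t|^{-1+i\mu}\big(1+O(t^{-2})\big)\quad(t\to-\infty),\qquad \gamma=\frac{i\,2^{i\mu}}{2\pi}e^{\pi\mu/2}\Gamma(1-i\mu), \tag{13}$$

$$F=\pi^{-1/2}e^{i\pi/4}t^{-i\mu}e^{-it^2}+O(1/t)\quad(t\to+\infty). \tag{14}$$

Relation (13) may be differentiated any number of times. Normalizing $\psi_1=(i\psi_2'-2t\psi_2)/\sqrt\lambda$ at $-\infty$, we find, up to a constant phase, $\psi_2=\sqrt{\pi(1-e^{-\pi\lambda})}\,F$. Equivalently, $\rho F=\sqrt{\kappa/\pi}\,\psi_2$.

Introduce an auxiliary parameter $T>0$, to be set equal to 1 after differentiation, and let

$$\Phi(s)=\rho\,T^{-(1-i\mu)/2}F(s/\sqrt T).$$

This is $\rho$ times the integral (12) with $k^2$ replaced by $Tk^2$, so $\partial_T\Phi=-\frac i4\Phi''$. On $L^2(0,\infty)$ define

$$f(x)=\Phi(t-x),\qquad (Hw)(x)=\int_0^\infty\Phi(t-x-y)\,w(y)\,dy .$$

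We write $\langle w_1,w_2\rangle=\int\bar w_1w_2$ and $(w_1,w_2)=\int w_1w_2$. The kernel of $H$ is symmetric, so $H^*$ has the complex conjugate kernel.

For test functions, with $\hat w(k)=\int_0^\infty e^{2ikx}w\,dx$, rotation of the contour to the real axis gives

$$(w_1,Hw_2)=\frac\rho\pi\int_0^\infty k^{-i\mu}e^{iTk^2-2ikt}\,\hat w_1\hat w_2\,dk .$$

Plancherel's identity $\int_{\mathbb R}|\hat w|^2dk=\pi\|w\|^2$ then yields $\|H\|\le\rho$. Hence the spectrum of $M=1-HH^*$ lies in $[1-\rho^2,1]$. Consequently the system

$$u=f+Hv,\qquad v=H^*u, \tag{15}$$

that is, $Mu=f$, has a unique solution, and the iteration series converges.

System (15) is equation (4) in another form. The linear Landau-Zener equations give

$$\frac d{d\eta}\sum_{j=1,2}\psi_j(s-\eta)\bar\psi_j(s'-\eta)=2i(s-s')\,\psi_2(s-\eta)\bar\psi_2(s'-\eta).$$

By (13), the sum tends to 1 as $\eta\to\infty$. Integrating over $\eta>0$, we get

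$$\mathcal K(s,s')=\rho^2\int_0^\infty F(s-\eta)\bar F(s'-\eta)\,d\eta . \tag{16}$$

At $T=1$, therefore, $HH^*$ has the kernel $\mathcal K(t-x,t-y)$, and $u(x)=\sqrt{\kappa/\pi}\,\chi_t(t-x)$.

We now *define*

$$q=u(0),\qquad \sigma=v(0)=\langle f,M^{-1}f\rangle,\qquad P=|q|^2,\qquad W=iq'-2tq .$$

To prove (5), we must show that these functions satisfy (8), (9) and $P(-\infty)=0$.

We first verify (8). Let $f_j$ and $H_j$ be built from the derivative $\Phi^{(j)}$ in place of $\Phi$. By (13), $f_j\in L^2$, and $H_j$ is a Hilbert-Schmidt operator for $j\ge1$. So $u$, $v$ and all their $x$-derivatives belong to $L^2$ and depend smoothly on $t$ and $T$. Integration by parts gives

$$H_1w=w(0)f+Hw_x,\qquad H_2w=w(0)f_1+w_x(0)f+Hw_{xx}.$$

Put $D=\partial_t+\partial_x$. Differentiation of (15) yields

$$v_t=q\bar f+H^*Du,\qquad Du=Hv_t .$$

This is the complex conjugate of system (15), with its source multiplied by $q$. By uniqueness,

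$$v_t=q\bar u,\qquad Du=q\bar v . \tag{17}$$

At $x=0$ these relations give $\sigma'=P$ and $u_x(0)=q\sigma-q'$.

In the same way, $u_t=f_1+\sigma f+H\,Dv$ and $Dv=H^*u_t$. Thus the pair $(u_t-\sigma u,\;Dv-\sigma v)$ solves (15) with the source $f_1$.

Finally, the function $A=u_T+\frac i4u_{xx}$ satisfies

$$v_T=\tfrac i4\big(q\bar f_1+u_x(0)\bar f\,\big)+H^*A,\qquad A=Hv_T .$$

We already know the solutions for the sources $\bar f_1$ and $\bar f$. Combining them gives

$$v_T=\tfrac i4(q\bar u_t-q'\bar u),\qquad A=\tfrac i4(qD\bar v-q'\bar v). \tag{18}$$

By the scaling of $\Phi$ and uniqueness, $T^{(1-i\mu)/2}u$ and $T^{1/2}v$ depend only on $x/\sqrt T$ and $t/\sqrt T$. At $T=1$ this means

$$-2u_T=(xu)_x-i\mu u+tu_t,\qquad -2v_T=(xv)_x+tv_t .$$

We substitute these expressions into (18) and remove the $t$-derivatives with (17). The result is

$$\begin{aligned}2(xu)_x&=i(2\mu-P)u+W\bar v+2tu_x+i(u_{xx}-q\bar v_x),\\ 2(x\bar v)_x&=\bar Wu+iP\bar v-i\bar qu_x .\end{aligned} \tag{19}$$

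By (17), $u_{xx}-q\bar v_x=-\partial_t(q\bar v-u_t)$, which equals $q''-q'\sigma-Pq$ at $x=0$. When we set $x=0$ in the first line of (19), all terms containing $\sigma$ cancel, and we are left with

$$iq''-2tq'-2q+2i(\mu-P)q=0 .$$

This is the second equation in (8). The first is the definition of $W$.

The initial condition is the step that selects the value of $\rho$. Let $t=-L$ with $L\to\infty$, and rescale $x=L\xi$, $y=L\eta$. By (13),

$$L^{1-i\mu}\Phi(t-x-y)=\rho\gamma(1+\xi+\eta)^{-1+i\mu}+O\big(L^{-2}(1+\xi+\eta)^{-3}\big).$$

The rescaled operator thus converges in norm to an operator $H_\infty$ with $\|H_\infty\|\le\rho$. The rescaled source converges in $L^2$ to $f_\infty=\rho\gamma(1+\xi)^{-1+i\mu}$. It follows that

$$L^{1-i\mu}q\to c,\qquad L\sigma\to\sum_{n\ge1}s_n,\qquad s_n=\langle f_\infty,(H_\infty H_\infty^*)^{n-1}f_\infty\rangle ,$$

for some constant $c$. Also $u_x(0)=-\Phi'(t)-(f_1,v)=O(L^{-2})$, so that $q'=O(L^{-2})$. Therefore $P\to0$ and $|W|^2\to4|c|^2$. Since $\sigma'=P$, we have $|c|^2=\sum s_n$.

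To evaluate this sum we use the cyclic argument of Kac [15]. Consider an absolutely convergent integral of

$$\prod_{j=0}^{m-1}g_j(X_j-X_{j+1}),\qquad X_0=X_m=0,$$

over $\mathbb R^{m-1}$. Split the domain according to which of $X_0,\dots,X_{m-1}$ is smallest, and translate that variable to zero. The integral becomes a sum of $m$ integrals over the positive orthant, one for each cyclic permutation of the $g_j$.

In the $(2n-1)$-fold integral for $s_n$, substitute $\frac12+\xi_j=\frac12e^{X_j}$, so that

$$1+\xi_j+\xi_{j+1}=e^{(X_j+X_{j+1})/2}\cosh\tfrac12(X_j-X_{j+1}).$$

Conjugate factors alternate around the cycle, so the exponential prefactors cancel against the Jacobian, apart from a constant. We find that $s_n/2$ is an orthant integral of the above type. It has $m=2n$, and its factors are alternately $\bar g$ and $g$, where

$$g(X)=\rho\gamma\,\big(2\cosh\tfrac X2\big)^{-1+i\mu}.$$

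A cyclic permutation either preserves this integral or conjugates it, and $s_n$ is real. All $2n$ pieces are therefore equal. Since $g$ is even, we obtain

$$n s_n=\frac1{2\pi}\int|\tilde g(\omega)|^{2n}d\omega,\qquad \tilde g(\omega)=\int e^{i\omega X}g\,dX=\rho\gamma\,\frac{\Gamma(\frac{1-i\mu}2+i\omega)\,\Gamma(\frac{1-i\mu}2-i\omega)}{\Gamma(1-i\mu)} .$$

Our choice of $\rho$ can be written as $\rho^2=2e^{-\pi\mu}(\cosh\pi\mu-\cosh\pi\Delta)$. Together with $|\Gamma(\frac12+i\omega)|^2=\pi/\cosh\pi\omega$, this gives

$$|\tilde g|^2=\frac{\cosh\pi\mu-\cosh\pi\Delta}{\cosh2\pi\omega+\cosh\pi\mu}<1 .$$

Summing over $n$, we arrive at

$$|c|^2=\frac1{2\pi}\int_{-\infty}^\infty\ln\frac{\cosh2\pi\omega+\cosh\pi\mu}{\cosh2\pi\omega+\cosh\pi\Delta}\,d\omega=\frac{\mu^2-\Delta^2}4 . \tag{20}$$

The last equality follows by integrating $\int_{\mathbb R}\sinh a\,(\cosh X+\cosh a)^{-1}dX=2a$ with respect to $a$.

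The first integral of (8) thus equals $4|c|^2-\mu^2=-\Delta^2$, which is (9). Equivalently, $|W|^2=(\lambda\nu_1-P)(\lambda\nu_2-P)$. At a large negative time we can therefore choose $b_1,b_2$ with $\lambda|b_j|^2=\lambda\nu_j-P$ and $\lambda b_1b_2=W$, taking $b_1=b_2$ when $\nu_1=\nu_2$. The solution of (2) with these data reproduces $(q,W)$ at all times, because both pairs solve (8). This completes the proof of (5).

The same cyclic argument gives the final probability. We have $\sigma=\sum_{n\ge1}m_n$, where

$$m_n(t)=\langle f,(HH^*)^{n-1}f\rangle=\int_{s_j<t}\mathcal K(t,s_1)\cdots\mathcal K(s_{n-1},t)\,ds_1\cdots ds_{n-1}.$$

From (14) and (16), as $t\to+\infty$,

$$\frac1t\,\mathcal K\Big(t-\frac\xi t,\,t-\frac{\xi'}t\Big)\to\rho^2S(\xi-\xi'),\qquad S(\xi)=\frac1\pi\int_0^1e^{2ik\xi}dk .$$

For $\xi,\xi'\ge0$ and $t\ge1$ the left-hand side is at most $C/(1+|\xi-\xi'|)$ in modulus. Indeed, (16) gives $|\mathcal K|\le Ct$, and (3) gives $|\mathcal K|\le C/|s-s'|$. The cyclic integral of this majorant converges by Young's inequality, so dominated convergence applies.

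Since $S*S=S$, the unrestricted cyclic integral of $S$ equals $S(0)=1/\pi$. Its $n$ pieces are equal, and hence $m_n/t\to\rho^{2n}/(\pi n)$. The bound $m_n\le\rho^{2n-2}m_1$ allows us to sum over $n$. Thus $\sigma/t\to-\pi^{-1}\ln(1-\rho^2)$, which is (6).

With the exact solution in hand, we can replace the fitting procedure of [3] by a variational principle. For a trial function $w\in L^2(0,\infty)$, consider the Ritz and Schwinger-type functionals

$$\Sigma[w]=2\operatorname{Re}\langle f,w\rangle-\langle w,Mw\rangle,\qquad Q[w]=f(0)+2(f,H^*w)-(Mw,H^*w).$$

The bilinear form

$$(Mw_1,H^*w_2)=(w_1,H^*w_2)-(H^*w_1,HH^*w_2)$$

is symmetric, and $q=f(0)+(Mu,H^*u)$. For the error $e=u-w$ we therefore have

$$\sigma-\Sigma[w]=\langle e,Me\rangle,\qquad q-Q[w]=(Me,H^*e).$$

The transpose of $M$ is $1-H^*H$, and $(1-H^*H)^{1/2}H^*=H^*M^{1/2}$. So the last expression equals $(M^{1/2}e,H^*M^{1/2}e)$. This proves

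$$|q-Q[w]|\le\rho\,\big(\sigma-\Sigma[w]\big)\le\frac{\rho}{1-\rho^2}\,\|f-Mw\|^2 . \tag{21}$$

Every trial function thus gives a lower bound on $\int_{-\infty}^t p\,ds$, and an approximation to the amplitude whose error is of second order. The right-hand side of (21) bounds this error without knowledge of the exact solution.

We take the *$N$-term ansatz*

$$w=\sum_{n=0}^{N-1}c_n(HH^*)^nf,\qquad \sum_{n=0}^{N-1}(m_{j+n+1}-m_{j+n+2})\,c_n=m_{j+1}\quad(0\le j<N). \tag{22}$$

The linear equations state that $w$ maximizes $\Sigma$ among functions of this form. All ingredients are iterated integrals of linear Landau-Zener amplitudes. Let $Q_N$ denote the resulting value of $Q$.

As the coefficients $c_n$ vary, $e$ ranges over the functions $R(M)u$, where $R$ is a polynomial of degree at most $N$ with $R(0)=1$. As in the theory of conjugate gradients, we choose for $R$ the normalized Chebyshev polynomial of the interval $[1-\rho^2,1]$. On this interval $|R|\le2\zeta^N$, where, by (6),

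$$\zeta=\frac{1-\sqrt{1-\rho^2}}{1+\sqrt{1-\rho^2}}=\tanh\frac{\pi\lambda p_\infty}4 .$$

The maximizer therefore satisfies $\sigma-\Sigma\le4\zeta^{2N}\sigma$. With (11) and (21), this gives

$$\big|a_2-e^{it^2}Q_N/\sqrt\lambda\big|\le2\sqrt\lambda\,(\alpha+t_+)\,\zeta^{2N}. \tag{23}$$

By (11), the true probability lies in $[0,\frac12]$ and, for $t>0$, also within $\alpha/t$ of $p_\infty$. We define $p_N(t)$ as the point of this allowed interval nearest to $|Q_N|^2/\lambda$. The projection cannot increase the error in $\sqrt p$, so

$$|p-p_N|\le\min\Big\{2\sqrt{2\lambda}\,(\alpha+t_+)\zeta^{2N},\ \frac{2\alpha}{t_+}\Big\}\le\frac4{\sqrt{27}}\,\varepsilon^2+\Big(\frac8{\sqrt{27}}\Big)^{1/2}\varepsilon,\qquad \varepsilon=\sqrt\lambda\,\zeta^N .$$

The right-hand side is below $2\varepsilon$ when $\varepsilon\le\frac14$. Otherwise $|p-p_N|\le\frac12<2\varepsilon$. This proves (7).

For example, system (1) has $\zeta<0.242$ for all $\lambda\le1$. Nine terms then guarantee an error below $10^{-5}$ at *every* time. At $\lambda=4$, where $\zeta\approx0.885$, the same guarantee holds with 106 terms.

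The ratio $\zeta$ tends to 1 exponentially as $\lambda$ grows, so another set of trial functions is preferable for strong coupling. We take

$$w(x)=\sum_{j=-N}^Nc_je^{2ik_jx},\qquad k_j=e^{i\pi/4+j/\sqrt N}, \tag{24}$$

and again fix the $c_j$ by maximizing $\Sigma$. We claim that, with an absolute constant $C$,

$$|q-Q[w]|\le\exp\!\Big[C(1+\lambda+t^2)-\tfrac12\sqrt N\Big]. \tag{25}$$

In the proof, $\Lambda$ denotes any quantity bounded by $\exp[C(1+\lambda+t^2)]$. Estimating (12) along its ray gives $|f_j(x)|\le\Lambda(1+x)^{-1-j}$ for $j\le2$. Since $1-\rho^2\ge e^{-\pi\lambda/2}$, we also have $\|u\|,\|v\|\le\Lambda$. The Cauchy-Schwarz inequality applied to (15) then gives

$$|\partial_x^ju|+|\partial_x^jv|\le\Lambda(1+x)^{-1/2-j},\qquad j\le2 .$$

Equations (19) improve this decay. For $Y=(xu,x\bar v)^{\mathsf T}$ and $x\ge1$ they read

$$xY_x=\mathcal AY+O(\Lambda x^{-1/2}),\qquad \mathcal A=\frac12\begin{pmatrix}i(2\mu-P)&W\\ \bar W&iP\end{pmatrix}.$$

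By (9), $(\mathcal A-i\mu/2)^2=-\Delta^2/4$, so $\|e^{X\mathcal A}\|\le1+\mu X$ for $X\ge0$. Variation of constants in $X=\ln x$ gives $|Y|\le\Lambda(1+\ln x)$. In particular $|v|\le\Lambda x^{-3/4}$ for all $x>0$. Hence $|\hat v(k)|\le\Lambda|k|^{-1/4}$ in the sector $\pi/8\le\arg k\le3\pi/8$.

Now (12) and (15) give

$$u(x)=\frac\rho\pi\int_0^{\infty e^{i\pi/4}}k^{-i\mu}e^{ik^2-2ikt}\big(1+\hat v(k)\big)e^{2ikx}\,dk .$$

Put $k=e^{i\pi/4+\tau}$. The integrand, including the Jacobian, becomes an $L^2$-valued analytic function in the strip $|\operatorname{Im}\tau|\le\pi/8$. Its norm is at most $\Lambda e^{-|\operatorname{Re}\tau|/4}$.

We use the following standard estimate [17]. Let a function be analytic and decay uniformly in $|\operatorname{Im}\tau|<a$, and let its modulus have integral at most $B$ along every horizontal line of the strip. Then the trapezoidal rule with step $d$ has error at most $2B/(e^{2\pi a/d}-1)$.

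We apply this with $d=N^{-1/2}$ to the scalar product of the integrand with an arbitrary unit vector. Dropping the nodes with $|j|>N$ adds an error of at most $\Lambda e^{-\sqrt N/4}$. We obtain a function of the form (24) within distance $\Lambda e^{-\sqrt N/4}$ of $u$. Since $M\le1$, the maximizer of $\Sigma$ satisfies $\sigma-\Sigma\le\Lambda e^{-\sqrt N/2}$, and (21) gives (25). On any crossing region $|t|\le\mathrm{const}\cdot\sqrt\lambda$, an accuracy $\varepsilon$ therefore requires only $O\big((1+\lambda+\ln\varepsilon^{-1})^2\big)$ exponentials.

In summary, the nonlinear Landau-Zener evolution of an initially atomic condensate is determined at all times by the linear evolution with the same $\lambda$, through equations (3)–(5). This explains why linear Landau-Zener functions appear in the earlier approximations. The first iterate of (4) gives $p\approx\kappa|\psi_2|^2/(\pi\lambda)$. For system (1) the prefactor tends to $\frac14$ as $\lambda\to0$, as found in [3], and the remaining iterates supply the exact correction at any coupling. The variational hierarchy reaches any prescribed accuracy, with the explicit time-uniform bound (7) and the strong-coupling bound (25). Its terms require quadratures, so it is less elementary than the two-term formula of [3]. All error estimates above are analytical, and we have not evaluated the constant in (25). The method relies on the linear sweep and on the absence of elastic scattering terms, and we make no claim for other crossing models.
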